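# Exponentially Convergent Path Integrals for Derivative Security Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a positive short-time kernel, built from a Gaussian and an explicit polynomial, whose path integral with $N$ time slices reproduces prices with an error $O(e^{-cN})$. The result holds in any dimension, for analytic drift, volatility and discount rate depending on point and time, and for payoffs that are only measurable. The kernel can be chosen exactly covariant at finite $N$. A lower bound shows that the dependence of the error on the order of the kernel is optimal among pre-point rules. We apply the method to local volatility models, the Black–Karasinski model, square-root models without the Feller condition, and continuously averaged Asian options.

## Introduction

The price of a derivative is the expectation of a discounted payoff over the solutions of a stochastic differential equation. Rosa-Clot and Taddei [1] wrote this expectation as a path integral for general drift and volatility, put it in covariant form, and evaluated it for the Vasicek, Black–Scholes and Cox–Ingersoll–Ross (CIR) models. Outside such solvable cases one must stop at a finite number $N$ of slices. The pre-point rule of Ref. [1] is the Euler scheme, whose error is $O(1/N)$ [2].

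Any fixed power of $1/N$ can now be reached. High-order short-time expansions are available in physics and finance [3,4]. They have been proved to every fixed order for elliptic [5] and hypoelliptic [6] diffusions. Ludewig [7] obtained every algebraic order for convolution products on compact manifolds. Random grids give every order in total variation [8], and also for the CIR process under a restriction on its volatility [9].

The fastest rate we know for an explicit product formula with variable coefficients is due to Koudjinan [10]. He treats one dimension, with bounded, analytic, time-independent coefficients and an analytic payoff. A signed Richardson combination of products with up to $N\asymp k^3$ factors then has error $O(e^{-ck^2})$, that is, $O(e^{-cN^{2/3}})$. Exact simulation [11] addresses a different problem, since it produces samples and not a formula for the kernel.

In this paper we obtain the rate $e^{-cN}$ with a single product of positive kernels. The dimension is arbitrary, the payoff needs no smoothness, and the drift and the discount rate may be unbounded. In exchange, each kernel uses a number of derivatives of the coefficients proportional to $N$.

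At fixed order our expansion is of the known type [5,6], and truncating an asymptotic series near its smallest term is a classical idea. Li, Li and Tang [12] have proved a local factorial bound on the heat coefficients of an analytic metric (see also [13], under much stronger hypotheses). Our contribution is a bound on the *remainder* that is uniform in the order $p$. It remains valid where the drift is as large as $p$ and the discount rate as large as $p^2$, which is what models with unbounded coefficients require.

In section I we derive the expansion in one dimension. In section II we give the multi-dimensional rule and its error on one slice. Section III contains the covariant form. In section IV we prove the main result and state the lower bound. In section V we treat financial models. The longer proofs are in the appendices.

## I. Pricing kernel and short-time expansion

### A. Langevin equation and weights

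Let $\Omega$ be a connected open subset of $\mathbb R^n$, or a connected manifold. We consider the Itô equation

$$dx^\mu=A^\mu(x,\tau)\,d\tau+\sigma^\mu_i(x,\tau)\,dw_i,\qquad 0\le\tau\le T,$$

with discount rate $V(x,\tau)$. The coefficients are smooth, $G^{\mu\nu}=\sigma^\mu_i\sigma^\nu_i$ is positive definite, and paths leaving $\Omega$ are discarded. The generator and the pricing kernel are

$$L=\tfrac12G^{\mu\nu}\partial_\mu\partial_\nu+A^\mu\partial_\mu-V,\qquad
\int P_{t,t'}(y,dx)f(x)=E\Big[e^{-\int_t^{t'}V d\tau}f(x(t'))\,\Big|\,x(t)=y\Big].$$

A *weight* is a smooth function $U(x,\tau)>0$ with $(\partial_\tau+L)U\le0$. By Itô's formula and Fatou's lemma,

$$\int P_{t,t'}(y,dx)\,U(x,t')\le U(y,t).\tag{1}$$

We fix a weight $U$, which will bound the payoffs. If $V\ge0$ we can take $U=1$.

### B. The expansion in one dimension

Fix the pre-point $(y,t)$ and write the coefficients in the variable $z=(x-y)/\sigma(y,t)$, so that $G(0,t)=1$. After a time $s$ the density satisfies

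$$\partial_sq=\tfrac12\partial_z^2(Gq)-\partial_z(Aq)-Vq .$$

Put $\epsilon=\sqrt s$ and $\xi=z/\epsilon$, and let $\gamma(\xi)$ be the standard Gaussian density. Define $\partial^*=\xi-\partial_\xi$ and $\mathcal N=\partial^*\partial_\xi$. Direct differentiation gives, for any polynomial $Q(\xi)$,

$$-\partial_z(\gamma Q)=\epsilon^{-1}\gamma\,\partial^*Q,\qquad
(\partial_s-\tfrac12\partial_z^2)(\epsilon^{k-1}\gamma Q)=\tfrac12\epsilon^{k-3}\gamma\,(k+\mathcal N)Q .\tag{2}$$

We expand $G(\epsilon\xi,t+\epsilon^2)=\sum_j\epsilon^jG_j(\xi)$, and likewise $A$ and $V$. The ansatz $q=\sum_k\epsilon^{k-1}\gamma Q_k$ with $Q_0=1$ then gives

$$(k+\mathcal N)Q_k=2\sum_{\ell=1}^k\Big[\tfrac12\partial^{*2}G_\ell+\partial^*A_{\ell-1}-V_{\ell-2}\Big]Q_{k-\ell},$$

where terms with a negative index vanish. The operator $\mathcal N$ multiplies the Hermite polynomial of degree $d$ by $d$, so this recursion is purely algebraic. For example, $Q_1=A\xi+\frac14(\partial_zG)(\xi^3-3\xi)$, with coefficients taken at the pre-point.

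## II. Multi-dimensional case

### A. The discretization rule

Fix $M\ge1$ and $0<R\le1$. A *chart* at $(y,t)$ is a diffeomorphism $\varphi$ from the cube $\max_\mu|z^\mu|<R$ onto a neighbourhood of $y$, with $\varphi(0)=y$, in which $G^{\mu\nu}(0,t)=\delta^{\mu\nu}$. The simplest is the affine chart $\varphi(z)=y+G(y,t)^{1/2}z$.

In the chart we write

$$L=\sum_{|\alpha|\le2}a_\alpha\partial^\alpha,\qquad a_\alpha(\epsilon\xi,t+\epsilon^2)=\sum_{j\ge0}\epsilon^ja_{\alpha,j}(\xi).$$

With $\partial_\mu^*=\xi^\mu-\partial/\partial\xi^\mu$ and $\mathcal N=\sum_\mu\partial^*_\mu\,\partial/\partial\xi^\mu$, the recursion becomes

$$Q_0=1,\qquad (k+\mathcal N)Q_k=2\sum_{\ell=1}^kB_\ell Q_{k-\ell},\qquad
B_\ell Q=\sum_{|\alpha|\le2}(\partial^*)^\alpha\big(a_{\alpha,\ell-2+|\alpha|}\,Q\big).\tag{3}$$

Choose an order $p\ge1$. Throughout the paper $m=2p+1$, and

$$q(z,s)=\sum_{k=0}^mq_k(z,s),\qquad q_k=\epsilon^{k-n}\gamma(\xi)Q_k(\xi).$$

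Let $0\le\chi\le1$ be a fixed smooth radial function, equal to $1$ for $|z|\le R/4$ and to $0$ for $|z|\ge R/2$. Our short-time kernel is

$$K_t(y,dx)=\text{the image under }\varphi\text{ of }\ \chi(z)\max\{q(z,\Delta t),0\}\,d^nz .\tag{4}$$

It uses the derivatives of $G$, $A$ and $V$ at the pre-point up to the orders $2p+1$, $2p$ and $2p-1$. The degree of $Q_k$ is at most $3k$. For fixed $n$, the recursion therefore takes a number of arithmetic operations polynomial in $p$, once these derivatives are known.

### B. The error on one slice

We call $(y,t)$, with its chart, *$m$-regular* if:

(a) each $a_\alpha(z,t+s)$ extends holomorphically to $|z^\mu|<R$, $|s|<R^2$, and satisfies $|a_\alpha|\le M\,m^{2-|\alpha|}$ there;

(b) $U(\varphi(z),t+s)\le M\,U(y,t)$ for real $z$ in the cube and $0\le s\le\min(R^2,T-t)$.

Appendix A proves the following estimate.

**I.** *There is a constant $C=C(n,M,R)$ such that, for every $p\ge1$ with $Cp\,\Delta t\le1$ and every $m$-regular $(y,t)$ with $t+\Delta t\le T$,*

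$$\int|K_t-P_{t,t+\Delta t}|(y,dx)\;U(x,t+\Delta t)\le\Delta t\,(Cp\,\Delta t)^p\,U(y,t).\tag{5}$$

The constant does not depend on $p$, so the order can grow like $1/\Delta t$.

## III. Covariant formulation

The rule used in Ref. [1], which goes back to Graham [14], is covariant up to $O(\Delta t)$. Discretizations that are covariant at finite $\Delta t$ are known at low order [15], and the use of geodesics for this purpose is standard. The same device works at every order.

Regard $G_{\mu\nu}(\cdot,t)$, the inverse of $G^{\mu\nu}$, as a metric. Take the normal chart $\varphi(z)=\exp_y(z^\mu e_\mu)$, where $e_\mu$ is an orthonormal frame at $y$. In one dimension this is $z=\int_y^x dx'/\sigma(x',t)$.

Under a change of variables $x'=\Phi(x)$ the normal chart becomes $\Phi\circ\varphi$, up to an orthogonal transformation of $z$. The expression of $L$ in the variable $z$ is the same in both descriptions. The recursion (3) commutes with orthogonal transformations, and $\chi$ is radial. Hence the new kernel is exactly the image of the old one.

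Regularity can still be checked in any convenient chart. Suppose that (a) and (b) hold in some chart. By Cauchy's estimates, $G$ is invertible, with bounded holomorphic Christoffel symbols, on a polydisc whose size depends only on $n,M,R$. The existence theorem for holomorphic differential equations and the inverse function theorem then give normal coordinates $\psi(z)$. Both $\psi$ and its inverse are holomorphic, with radii and bounds depending only on $n,M,R$. By Itô's lemma the new coefficients are

$$G'=D\psi\,G\,D\psi^{T},\qquad A'=D\psi\,A+\tfrac12G^{\mu\nu}\partial_\mu\partial_\nu\psi,\qquad V'=V .$$

So (a) and (b) hold in the normal chart with new constants independent of $m$. We have shown:

**II.** *With normal charts, the rule (4) commutes exactly with every smooth invertible change of variables, for all $p$ and $\Delta t$. After adjusting $M$ and $R$, estimate (5) holds for it at every point that is $m$-regular in some chart.*

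## IV. Expectation values

### A. Exponential convergence

Let $\Delta t=T/N$, $t_j=j\Delta t$ and $x_0=y$. The price of a payoff $g$ observed on the grid is

$$\Pi[g]=E\Big[e^{-\int_0^TVd\tau}\,g(x(t_1),\dots,x(t_N))\,\Big|\,x(0)=y\Big].$$

When the coefficients are unbounded, not every point is regular. We call the model *admissible* if there are a second weight $\tilde U$, a number $\kappa>0$ and measurable sets $D_m\subset\Omega$ such that, for every $m$:

- each $(y,t)$ with $y\in D_m$ is $m$-regular, with fixed $M,R$ and charts measurable in $y$;
- $\tilde U\ge e^{\kappa m}U$ outside $D_m$.

For instance, analytic coefficients on a compact analytic manifold are admissible with $D_m=\Omega$ and $U=\tilde U=e^{\lambda(T-\tau)}$, for large $\lambda$.

We set $K_t(y,\cdot)=0$ for $y\notin D_m$ and define the discretized path integral

$$\Pi_N[g]=\int\!\cdots\!\int g(x_1,\dots,x_N)\prod_{j=0}^{N-1}K_{t_j}(x_j,dx_{j+1}).$$

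To estimate its error, let $|g|\le U(x_N,T)$ and $\eta=\Delta t(Cp\Delta t)^p$. Write $K_{t_j}=\bar P_j+E_j$, where $\bar P_j(y,\cdot)=1_{D_m}(y)P_{t_j,t_{j+1}}(y,\cdot)$. Expand the product and integrate backwards from $x_N$.

By (1), each $\bar P_j$ reproduces the weight with a factor at most $1$. By (5), each $|E_j|$ reproduces it with a factor at most $\eta$. The terms containing some $E_j$ therefore add up to at most $[(1+\eta)^N-1]\,U(y,0)$.

The remaining term differs from $\Pi[g]$ only through paths with $x(t_j)\notin D_m$ for some $j<N$. Using (1) first for $U$ and then for $\tilde U$, each $j$ contributes at most

$$\int_{\Omega\setminus D_m}P_{0,t_j}(y,dx)\,U(x,t_j)\le e^{-\kappa m}\,\tilde U(y,0).$$

This proves our main result.

**III.** *Let the model be admissible and $Cp\,\Delta t\le1$. For every measurable payoff with $|g|\le U(x_N,T)$,*

$$|\Pi_N[g]-\Pi[g]|\le\big(e^{T(Cp\Delta t)^p}-1\big)\,U(y,0)+Ne^{-\kappa m}\,\tilde U(y,0).\tag{6}$$

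*The last term is absent if $D_m=\Omega$. In particular, fix $0<\theta\le1/(eCT)$ and take $p=\lfloor\theta N\rfloor\ge1$. Then*

$$|\Pi_N[g]-\Pi[g]|\le C'e^{-cN}\,\big[U(y,0)+\tilde U(y,0)\big],\tag{7}$$

*with $C',c>0$ independent of $N$, $y$ and $g$.*

An accuracy $\varepsilon$ thus requires only $O(\log(1/\varepsilon))$ slices, even for discontinuous and path dependent payoffs.

### B. The transition probability

Let $\rho(x,T|y,0)$ be the density of $P_{0,T}$, and $\rho_N$ that of the product of the $N$ kernels. Assume that the first and second derivatives of the inverse charts are bounded on compact subsets of $\Omega$, uniformly in the pre-point and in $m$. This holds on compact manifolds and for the models of sections V A and V B. Appendix B shows:

**IV.** *For such an admissible model, with $p=\lfloor\theta N\rfloor$ and $\theta>0$ small enough, $\rho_N/\rho=1+O(e^{-cN})$, uniformly for $x$ and $y$ in compact sets.*

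### C. A lower bound

The factor $(p\,\Delta t)^p$ is unavoidable even for a zero-coupon bond with $n=1$, $\sigma=1$ and $A=0$. Let $V(x)$ be real on the real axis and holomorphic for $|\mathrm{Im}\,x|<1$, and let $\|V\|$ be its supremum on this strip.

A *pre-point rule of order $p$* is any kernel of the form

$$K(y,y+dz)=\mu\big(V(y),V'(y),\dots,V^{(2p-1)}(y);\,dz\big),$$

where $\mu$ is a finite signed measure that may depend on $p$ and $\Delta t$ in any way. We require only two things. When all its arguments vanish, $\mu$ is the exact Gaussian. At that point it is differentiable in the total variation norm. For $y=0$, put

$$e(K)=\sup_{0<\|V\|\le1}\frac{|\Pi_N[1]-\Pi[1]|}{\|V\|}.$$

Appendix C proves:

**V.** *If $p\,\Delta t\le1$, every pre-point rule of order $p$ satisfies*

$$e(K)\ge\frac{T}{(p+1)(1+Tp^2)}\Big(\frac{p\,\Delta t}{17}\Big)^p.\tag{8}$$

*The rule (4) with $\chi\equiv1$ belongs to this class, and it satisfies $e(K)\le Te^{2T}(Cp\,\Delta t)^p$ when $Cp\,\Delta t\le1$.*

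In particular, no pre-point rules of order $p\le1/\Delta t$ converge faster than exponentially in $N$.

## V. Results for financial models

We write $\langle x\rangle=(1+|x|^2)^{1/2}$. In this section constants may depend on the model.

### A. Vasicek, Black–Scholes and local volatility models

Let $\Omega=\mathbb R^n$. Suppose that the coefficients are holomorphic within a fixed distance of $\mathbb R^n\times[0,T]$, and that there

$$|G|\le C,\qquad|A|\le C\langle x\rangle,\qquad|V|\le C\langle x\rangle^2 .$$

For real arguments, suppose that $G$ is uniformly positive definite and $V\ge-C\langle x\rangle$. This class contains the Vasicek model, the Black–Scholes model in the log-price, and their multi-factor extensions with bounded analytic volatilities.

For any $\omega\ge1$ take

$$U=\exp\big[\omega(\tau)\langle x\rangle+\lambda'(T-\tau)\big],\qquad\omega(\tau)=\omega e^{\lambda(T-\tau)} .\tag{9}$$

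The first and second derivatives of $\langle x\rangle$ are bounded, so

$$U^{-1}(\partial_\tau+L)U\le(C-\lambda)\,\omega(\tau)\langle x\rangle+C\omega(\tau)^2-\lambda' .$$

This is negative if we choose first $\lambda$ and then $\lambda'$ large. Let $\tilde U$ be the same function with $\omega+1$ in place of $\omega$, with $\lambda'$ large enough for both.

In affine charts the points of $D_m=\{\langle y\rangle\le m\}$ are $m$-regular, and $\tilde U\ge e^mU$ elsewhere. The model is therefore admissible, and (7) covers all payoffs growing at most exponentially in $x_N$, including calls.

### B. The Black–Karasinski model

Here the short rate is $V=e^x$, and $dx=a(b-x)\,d\tau+\sigma\,dw$. We let $a\ge0$, $b$ and $\sigma>0$ be analytic functions of time on $[0,T]$. No closed form is known for the bond price. Path integral approximations can be found in Ref. [16].

Take $U=1$ and

$$f(x)=\langle x\rangle+e^{x/2},\qquad D_m=\{f\le m\},\qquad\tilde U=e^{\kappa f(x)+\lambda(T-\tau)},\qquad\kappa=1/\max\sigma .$$

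Near $D_m$ the drift is $O(m)$ and the rate is $O(m^2)$, exactly as (a) allows. The function $(b-x)f'$ is bounded above, while $f'^2\le2+\frac12e^x$ and $f''\le1+\frac14e^{x/2}$. Hence

$$\tilde U^{-1}(\partial_\tau+L)\tilde U\le C+Ce^{x/2}-\tfrac34e^x-\lambda\le0$$

for large $\lambda$, and the model is admissible.

### C. Square-root models

Consider, on $x\ge0$,

$$dx=[\delta+x\,b(x)]\,d\tau+2\sqrt x\,dw,\qquad\delta>0,\qquad V=V(x)\ge0 .$$

We assume that $b(z^2)$ and $V(z^2)$ are holomorphic in a strip around the real $z$ axis, with $|b(z^2)|\le C$ and $|V(z^2)|\le C\langle z\rangle^2$. After rescaling the rate, the CIR model is the case of constant $b$ and linear $V$. We do not impose the Feller condition $\delta\ge2$.

Take $U=1$, $D_m=\{\sqrt{1+y}\le m\}$, and $\tilde U$ as in (9) with $\sqrt{1+x}$ in place of $\langle x\rangle$. The computation of section V A shows again that $\tilde U$ is a weight.

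Fix a small $y_0>0$. In the variable $z=\sqrt x$ the volatility is $1$ and the drift is $(\delta-1)/(2z)+z\,b(z^2)/2$. So the points of $D_m$ with $y>y_0$ are $m$-regular. Estimate (5) holds for them, because its proof uses the differential equation only on the support of $\chi$.

For $y\le y_0$ we replace the Gaussian by the Bessel kernel. Appendix D constructs this rule and proves (5) for it. The proof of III then applies unchanged.

### D. Asian options

Let $x$ be a one-dimensional log-price as in section V A, with bounded coefficients, and let $I(\tau)=\int_0^\tau e^{x}d\tau'$. The pair $(x,I)$ has a singular matrix $G^{\mu\nu}$, a case excluded in Ref. [1].

Appendix E adapts the recursion and proves (5) at every point, with $U=e^{\lambda(T-\tau)}$. Thus (6) holds without its last term for every bounded payoff of $(x,I)$ on the grid. Continuously averaged puts and digitals are examples.

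We summarize the section as follows.

**VI.** *The exponential estimate (7) holds for each of the four families above.*

## VI. Conclusions

We have shown that the continuum limit of the pricing path integral can be approached exponentially fast in the number of slices. The discretization is positive, it is computed by an algebraic recursion, and in the elliptic case it can be made exactly covariant. It needs neither a quadratic Lagrangian nor a smooth payoff.

Analyticity of the coefficients is essential to the proof. The constants depend on the dimension and have not been optimized. We have not studied the numerical evaluation of the remaining finite-dimensional integral, and the Heston and SABR models are not covered.

## Appendix A: Error on one slice

Here $C$ denotes constants depending only on $n,M,R$. Fixed powers of $m$ are absorbed into $C^m$. We assume $\Delta t\le R^2/4$, which follows from $Cp\Delta t\le1$.

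**1. Size of the polynomials.** Let $\|\cdot\|$ be the norm of $L^2(\gamma)$. In the Hermite basis, $\partial_\mu^*$ and $\partial_\mu$ are the raising and lowering operators, $\xi^\mu$ is their sum, and $\mathcal N\ge0$ is diagonal. For $Q$ of degree at most $d$ and $k\ge1$, it follows that

$$\|\partial_\mu^*Q\|,\ \|\partial_\mu Q\|,\ \|\xi^\mu Q\|\le2\sqrt{d+1}\,\|Q\|,\qquad\|(k+\mathcal N)^{-1}Q\|\le\|Q\|/k.\tag{A1}$$

By (a) and Cauchy's estimates, $a_{\alpha,j}$ is a sum of at most $(n+1)^j$ monomials of degree at most $j$, with coefficients bounded by $Mm^{2-|\alpha|}R^{-j}$.

A term of $B_\ell$ with index $\alpha$ therefore contains at most $\ell-2+2|\alpha|\le3\ell$ factors $\xi^\mu$ or $\partial^*_\mu$. By induction, $\deg Q_k\le3k$. For $k\le m$, each factor in $B_\ell Q_{k-\ell}$ costs at most $4\sqrt m$. The total power of $m$ is at most

$$2-|\alpha|+\tfrac12(\ell-2+2|\alpha|)=1+\tfrac\ell2 ,$$

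whatever $\alpha$ is. Hence (3) gives, for some $C_1=C_1(n,M,R)$,

$$k\|Q_k\|\le m\sum_{\ell=1}^k(C_1\sqrt m)^\ell\,\|Q_{k-\ell}\| .$$

Since $m\sum_{i<k}\binom{m+i-1}{i}=k\binom{m+k-1}{k}$, induction yields

$$\|Q_k\|\le\binom{m+k-1}{k}(C_1\sqrt m)^k\le C^mm^{k/2},\qquad0\le k\le m.\tag{A2}$$

**2. Taylor remainders.** Let $a$ be $\chi$ or $\chi a_\alpha$, extended by zero to $z\in\mathbb R^n$. We give the monomial $z^\beta s^l$ the order $|\beta|+2l$. Let $a^{>J}$ be $a$ minus its Taylor terms of order at most $J$ at $(z,s)=(0,0)$. For $J<0$ this is $a$ itself.

Put $\zeta=\epsilon+|z|$. We claim that, for $|\beta|\le2$ and $-2\le J\le m+1$,

$$|\partial_z^\beta a^{>J}|\le C^m\zeta^{J+1-|\beta|}.$$

The $\beta$-derivative of the terms of order $j$ is bounded by $Mm^2(j+1)^2((n+1)/R)^j\zeta^{j-|\beta|}$. Let $c_0=R/(4n+4)$.

- If $\zeta\le c_0$, then $\chi=1$, and summing over $j>J$ proves the claim.
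- If $\zeta>c_0$, each subtracted term obeys the claim, because $\zeta^j\le c_0^{-m-2}\zeta^{J+1}$ for $0\le j\le J$. So does $\partial^\beta a$, which is $O(m^2)$ and vanishes for $\zeta>R$.

Since $\zeta=\epsilon(1+|\xi|)$, we obtain

$$|(\epsilon\partial_z)^\beta a^{>J}|\le C^m\epsilon^{J+1}(1+|\xi|)^{\max(J+1,0)}.\tag{A3}$$

**3. The residual.** Define

$$Y=\partial_s(\chi q)-\sum_\alpha(-\partial_z)^\alpha(\chi a_\alpha q).$$

In the terms containing $q_k$, expand $\chi$ to order $m-k$ and $\chi a_\alpha$ to order $m-k-2+|\alpha|$. By the $n$-dimensional form of (2), the Taylor parts add up to

$$\sum_{k=0}^m\epsilon^{k-n-2}\gamma\,\Big[\tfrac12(k+\mathcal N)Q_k-\sum_{\ell=1}^{m-k}\epsilon^\ell B_\ell Q_k\Big],$$

which vanishes by (3). Therefore

$$Y=\sum_{k=0}^m\Big[\chi^{>m-k}\,\partial_sq_k-\sum_\alpha(-\partial_z)^\alpha\big((\chi a_\alpha)^{>m-k-2+|\alpha|}\,q_k\big)\Big].$$

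By the Leibniz rule and (A3), each term is bounded by a fixed number of expressions

$$C^m\epsilon^{m-1}\,\epsilon^{-n}\gamma(\xi)\,(1+|\xi|)^{m-k+1}\,|\tilde Q(\xi)| .$$

Here $\tilde Q$ is either $(\partial^*)^\beta Q_k$ with $|\beta|\le2$, or $(k+\mathcal N+\sum_\mu\partial_\mu^{*2})Q_k$. In both cases (A1) and (A2) give $\|\tilde Q\|\le C^mm^{k/2}$.

The Gaussian moments satisfy $\|(1+|\xi|)^i\|\le(C\sqrt i)^i$. By the Cauchy–Schwarz inequality,

$$\int|Y(z,s)|\,d^nz\le C^mm^{m/2}\epsilon^{m-1}\le(Cp\,s)^p.\tag{A4}$$

**4. Comparison with the exact kernel.** Let $f$ be smooth and compactly supported, with $|f|\le U(\cdot,t+\Delta t)$. Put $u(\cdot,s)=P_{t+s,t+\Delta t}f$.

By (1) and (b), $|u|\le MU(y,t)$ on the chart. Moreover $u$ is continuous up to $s=\Delta t$ and solves $\partial_su+Lu=0$. This follows from interior parabolic regularity, since $u$ is a locally bounded limit of solutions of Dirichlet problems on subdomains exhausting $\Omega$.

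As $\chi q$ has compact support, integration by parts gives

$$\frac d{ds}\int u\,\chi q\,d^nz=\int u\,Y\,d^nz .$$

When $s\to0$, the integral $\int u\chi q$ tends to $u(y,0)$, because $q_0$ is an approximate identity and $\int|q_k|\le\epsilon^k\|Q_k\|$. Hence, by (A4),

$$\Big|\int f\,\chi\,q(z,\Delta t)\,d^nz-P_{t,t+\Delta t}f(y)\Big|\le M\,U(y,t)\,\Delta t\,(Cp\,\Delta t)^p .$$

The supremum over $f$ gives (5) for the signed kernel $\chi q$. Since $P_{t,t+\Delta t}$ is positive, taking the positive part cannot increase the error. This proves I.

## Appendix B: Pointwise estimate

Work on a compact coordinate ball $F$, with $y$ in a compact set. Constants may now depend on these sets and on the model.

The inequality $\sup|v|\le\int|\partial_1\cdots\partial_nv|$ and (A1) bound $\gamma Q_k$ and its gradient by $Cm^{(n+1)/2}\|Q_k\|$. We have $m\Delta t\le3\theta T$, so for small $\theta$ the first bound in (A2) gives

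$$\sum_{k\le m}\Delta t^{k/2}\|Q_k\|\le\big(1-C_1\sqrt{m\Delta t}\big)^{-m}\le e^{C_2\sqrt\theta\,m},$$

with $C_2$ independent of $\theta$. The density of the last kernel is therefore Lipschitz on $F$ with constant

$$\Lambda=CN^{n+1}e^{C_2\sqrt\theta\,m}.$$

By (b), only pre-points with $U(x_{N-1},t_{N-1})\ge M^{-1}\min_FU(\cdot,T)$ contribute on $F$. By (1) and (5), their total mass under the first $N-1$ kernels is bounded. Since $\rho$ is smooth, $v=\rho_N-\rho$ is $C\Lambda$-Lipschitz on $F$.

By (6), $\int_F|v|\le CNe^{-\kappa'm}$ with $\kappa'=\min(\kappa,1/3)$. Also $|v|\ge|v(x)|/2$ on the part of $F$ within distance $|v(x)|/(2C\Lambda)$ of $x$. On a smaller concentric ball this implies

$$|v(x)|\le C\int_F|v|+C\Big(\Lambda^n\int_F|v|\Big)^{1/(n+1)} .$$

The right side is exponentially small in $N$ once $nC_2\sqrt\theta<\kappa'$. Finally, $\rho$ is continuous and strictly positive by the strong maximum principle, so we may divide by it. This proves IV.

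## Appendix C: Lower bound

Take $V=\lambda e^{-k}\cos kx$ with $k\ge0$ and small $\lambda>0$, so that $\|V\|\le\lambda$. Put $u=k^2/2$.

By the differentiability of $\mu$, the rule acts on bounded functions as the Gaussian operator plus a term linear in $\lambda$, up to $o(\lambda)$ in norm. In particular

$$K1(y)=1+\sum_{i<2p}c_iV^{(i)}(y)+o(\lambda),$$

with constants $c_i$. A Gaussian step multiplies $\cos kx$ and $\sin kx$ by $e^{-u\Delta t}$, and the odd derivatives vanish at $y=0$. Hence

$$\Pi_N[1]=1-\lambda e^{-k}S(u)\,\Sigma(u)+o(\lambda),\qquad\Sigma(u)=\sum_{j=0}^{N-1}e^{-ju\Delta t},$$

where $S$ is a polynomial of degree at most $p-1$. The exact price is

$$\Pi[1]=1-\lambda e^{-k}\int_0^Te^{-su}ds+o(\lambda)=1-\lambda e^{-k}\phi(u)\,\Sigma(u)+o(\lambda),\qquad\phi(u)=\int_0^{\Delta t}e^{-su}ds .$$

Take the $p$-th finite difference of $\phi-S$ on the nodes $u=0,p,2p,\dots,p^2$. It annihilates $S$, so its modulus is

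$$\int_0^{\Delta t}(1-e^{-ps})^p\,ds\ge\frac{\Delta t}{p+1}\Big(\frac{p\,\Delta t}2\Big)^p .$$

The moduli of the coefficients of this difference add up to $2^p$. At some node, therefore,

$$|\phi-S|\ge\frac{\Delta t}{p+1}\Big(\frac{p\,\Delta t}4\Big)^p .$$

At that node $k\le\sqrt2\,p$, and $\Delta t\,\Sigma(u)\ge\int_0^Te^{-su}ds\ge T/(1+Tp^2)$. Letting $\lambda\to0$ and using $4e^{\sqrt2}<17$, we obtain (8).

For the upper bound we repeat Appendix A with $\chi\equiv1$ and $U=e^{T-\tau}$. The Gaussian decay of $q$ justifies the integration by parts. The only nonzero remainders are those of $V$. Since $V$ is bounded on the whole line, they satisfy (A3), with $\beta=0$, with an extra factor $\|V\|$. So (5) gains this factor, and the proof of (6) gives the stated bound.

The rule is in the required class. Indeed $q=q_0(1+Q)$, where $Q$ is a polynomial in $\xi$ and in $V,\dots,V^{(2p-1)}$ that vanishes with the latter. Taking the positive part changes $q$ by at most $q_0Q^2$, which is of second order. This proves V.

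## Appendix D: The square-root boundary

**1. The rule.** The functions $b$ and $V$ are holomorphic near $x=0$. Choose $y_0$ so that they are holomorphic for $|x|<3y_0$, and define

$$\psi(x)=\tfrac14\int_0^xb,\qquad W=V+\delta\psi'+2x(\psi''+\psi'^2).$$

Let $X$ be the squared Bessel process $dX=\delta\,ds+2\sqrt X\,dw$ started at $y\le y_0$. For each path put

$$F(\lambda)=\exp\Big[-\lambda^2\!\int_0^{\Delta t}\!W\big(y+\lambda(X_s-y)\big)ds\Big],\qquad S_m=\sum_{k=0}^m\frac{F^{(k)}(0)}{k!}.$$

The kernel $K(y,dx)$ is the positive part of

$$1_{\{x<2y_0\}}\;e^{\psi(x)-\psi(y)}\,E[S_m;\,X_{\Delta t}\in dx].\tag{D1}$$

**2. Closed form.** We use a commutator argument in the spirit of Ref. [5]. The semigroup of $X$ satisfies

$$P^0_se^{-ux}(y)=(1+2us)^{-\delta/2}e^{-uy/(1+2us)}.$$

Differentiating in $u$, one checks that for all functions $f=x^ie^{-ux}$

$$P^0_s(xf)=\mathcal X(s)P^0_sf,\qquad\mathcal X(s)=y+s(4y\partial_y+\delta)+2s^2(2y\partial_y^2+\delta\partial_y).$$

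The span of these functions is invariant under $P^0_s$. By the Markov property and the uniqueness of Laplace transforms, for $s_1\le\dots\le s_i\le\Delta t$,

$$E[X_{s_1}\cdots X_{s_i};X_{\Delta t}\in dx]=\mathcal X(s_1)\cdots\mathcal X(s_i)\,\frac{(x/y)^{\nu/2}}{2\Delta t}\,e^{-\frac{x+y}{2\Delta t}}\,I_\nu\Big(\frac{\sqrt{xy}}{\Delta t}\Big)dx,$$

where $\nu=\delta/2-1$. Now $S_m$ is a finite combination of time-ordered integrals of such products, and $\mathcal X$ is polynomial in $s$. Hence (D1) is a finite, explicit combination of derivatives of the Bessel kernel.

**3. The error.** Let $Z=\sup_{s\le\Delta t}|X_s-y|$ and $\zeta=(Z+\sqrt{\Delta t})/y_0$.

By Girsanov's theorem and Itô's formula for $\psi$, on $\{Z<y_0\}$ the discounted law of the true process has density $e^{\psi(X_{\Delta t})-\psi(y)}F(1)$ with respect to the law of $X$. This is the gauge transformation of Ref. [1]. The corresponding density at the first time when $|X_s-y|=y_0$ is bounded. Since $V\ge0$, the other paths have discounted mass at most $C\,\mathrm{Prob}(Z\ge y_0)\le C\,E[\zeta^{m+1}]$.

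For $|\lambda|\le1/\zeta$ the function $F$ is holomorphic and bounded by a constant. Its $k$-th Taylor coefficient is thus at most $C\zeta^k$. For $\zeta\le1/2$ we sum the tail of the series, and for $\zeta>1/2$ we bound each term separately. In both cases

$$\big|F(1)\,1_{\{Z<y_0\}}-S_m\big|\le C(2\zeta)^{m+1}.$$

The total variation error is therefore at most $C\,E[(2\zeta)^{d}]$, with $d=m+1=2p+2$.

For continuous martingales and $d\ge2$, the Burkholder–Davis–Gundy inequality holds in the form $\|\sup|\mathcal M|\|_d\le C\sqrt d\,\|\langle\mathcal M\rangle^{1/2}\|_d$ [17]. All moments of $Z$ are finite, and this inequality gives

$$\|Z\|_d\le\delta\Delta t+C\sqrt{d\,\Delta t\,(y_0+\|Z\|_d)} .$$

For $d\,\Delta t\le1$ it follows that $\|Z\|_d\le C\sqrt{d\,\Delta t}$. The error is at most $(Cp\Delta t)^{p+1}\le\Delta t\,(C'p\Delta t)^p$, which is (5).

## Appendix E: Continuous averages

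At the pre-point $(y,I_0,t)$ put $\sigma_0=G(y,t)^{1/2}$ and use the moving chart

$$x=y+\sigma_0z,\qquad I=I_0+e^y(s+\sigma_0z_0).$$

The generator is the one-dimensional one plus $a_*(z)\,\partial_{z_0}$, where

$$a_*(z)=(e^{\sigma_0z}-1)/\sigma_0=z+O(z^2).$$

This coefficient is holomorphic and bounded for $|z|<R$, uniformly in the pre-point.

We use the scaling natural to Kolmogorov operators [6], namely $\xi=z/\epsilon$ and $\xi_0=z_0/\epsilon^3$. We set $q_k=\epsilon^{k-4}\gamma Q_k$, where $\gamma\propto\exp(-2\xi^2+6\xi\xi_0-6\xi_0^2)$ is the density of $(w(1),\int_0^1w)$. The raising operators become

$$\partial^*=4\xi-6\xi_0-\partial_\xi,\qquad\partial_0^*=12\xi_0-6\xi-\partial_{\xi_0}.$$

The second identity in (2) is replaced by

$$(\partial_s-\tfrac12\partial_z^2+z\partial_{z_0})(\epsilon^{k-4}\gamma Q)=\tfrac12\epsilon^{k-6}\gamma\,(k+\mathcal N)Q,$$

$$\mathcal N=\partial^*\partial_\xi+(3\xi-6\xi_0)\partial_\xi+(2\xi-3\xi_0)\partial_{\xi_0}.$$

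The rule is again (3) and (4), with $\partial_0^*(a_{*,\ell+1}Q)$ added to $B_\ell Q$ and with $\chi$ depending on $z$ only. We check the four steps of Appendix A.

1. The last two terms of $\mathcal N$ form a divergence-free vector field that annihilates $\gamma$, so they are antisymmetric in $L^2(\gamma)$. Thus $\langle Q,\mathcal NQ\rangle=\|\partial_\xi Q\|^2\ge0$. Since $\mathcal N$ does not raise degrees, $k+\mathcal N$ is invertible on polynomials of degree at most $d$, with inverse of norm at most $1/k$. A linear change of variables makes $\gamma$ standard, so the other bounds in (A1) hold with a larger constant. The new term of $B_\ell$ has $\ell+2$ factors and coefficients $O(C^\ell)$, like the terms with $|\alpha|=2$. Hence (A2) holds.

2. Estimate (A3) applies also to $\chi a_*$.

3. The residual gains the terms $(\chi a_*)^{>m-k+1}\,\partial_{z_0}q_k$. They carry the power $\epsilon^{(m-k+2)+k-3}=\epsilon^{m-1}$, as before, and one more factor $1+|\xi|$, whose cost is absorbed into $C^m$. The polynomial in $\partial_sq_k$ gains the term $2\partial_0^*(\xi Q_k)$, which obeys the same bound as $\tilde Q$. Hence (A4) holds.

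4. The function $u$ is bounded and solves the backward equation in the sense of distributions, so it is smooth by Hörmander's theorem. The Gaussian decay of $q$ in $z_0$ justifies the integration by parts.

This proves (5) for the pair $(x,I)$.

## References

[1] M. Rosa-Clot and S. Taddei, *A path integral approach to derivative security pricing: I. Formalism and analytical results*, arXiv preprint (January 1999).

[2] V. Bally and D. Talay, Probab. Theory Related Fields **104**, 43 (1996).

[3] N. Makri and W. H. Miller, J. Chem. Phys. **90**, 904 (1989); A. Balaž, A. Bogojević, I. Vidanović and A. Pelster, arXiv:0806.4774.

[4] Y. Aït-Sahalia, Ann. Statist. **36**, 906 (2008); L. Capriotti, arXiv:physics/0703180.

[5] R. Constantinescu, N. Costanzino, A. L. Mazzucato and V. Nistor, arXiv:0910.1562; W. Cheng, N. Costanzino, J. Liechty, A. Mazzucato and V. Nistor, arXiv:0910.2309; M. Lorig, S. Pagliarani and A. Pascucci, SIAM J. Appl. Math. **75**, 468 (2015).

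[6] S. Pagliarani, A. Pascucci and M. Pignotti, arXiv:1606.00724; Y. Iguchi and A. Beskos, arXiv:2502.07047.

[7] M. Ludewig, arXiv:1607.05152.

[8] C. Rey, arXiv:2103.05701 and arXiv:2403.17596.

[9] A. Alfonsi and E. Lombardo, arXiv:2209.13334.

[10] C. E. Koudjinan, arXiv:2610.16094.

[11] J. Blanchet, J. Jin and H. Liu, arXiv:2610.11330.

[12] S. Li, Y. Li and X. Tang, arXiv:2606.21909.

[13] J. Kampen, arXiv:1012.0523.

[14] R. Graham, Z. Phys. B **26**, 281 (1977).

[15] L. Andersson and B. K. Driver, J. Funct. Anal. **165**, 430 (1999); T. Arnoulx de Pirey, L. F. Cugliandolo, V. Lecomte and F. van Wijland, arXiv:2211.09470; P. Muratore-Ginanneschi, arXiv:2607.17871.

[16] B. Stehlíková and L. Capriotti, Int. J. Theor. Appl. Finance **17** (2014); R. Parker, M. Stedman and L. Capriotti, arXiv:2606.21800.

[17] B. Davis, Duke Math. J. **43**, 697 (1976); E. Carlen and P. Krée, Ann. Probab. **19**, 354 (1991).
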